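\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{The largest theory of quantum histories without contrary inferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Losada and Laura showed that histories made of commuting projectors never yield
contrary retrodictions. We extend this result and prove its converse. Consider any
theory of histories that includes the ordinary quantum contexts and allows the
composition of independent systems. Either all its families commute on the state and
carry the Born probabilities, and then the probabilities of contrary propositions add
up to at most one, or it has pairs of contrary propositions whose probabilities are
both arbitrarily close to one.
\end{abstract}
\maketitle

\section{Introduction.}

The theory of consistent histories \cite{Gri,Omn,Gell} admits many families of
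histories for the same system, and Kent found that two of them can retrodict
orthogonal properties from the same data \cite{Kent}. The defenders of the theory
reply that inferences from different families must not be combined \cite{GriHar}.
Other authors have preferred to admit fewer families. Kent proposed the ordered
consistent sets \cite{Kent2}, and Wallden the wider class of preclusive consistent
sets \cite{Wal}. Losada and Laura \cite{LL} proved that contrary retrodictions are
absent from the formalism of generalized contexts \cite{LV,LVL}, where the Heisenberg
projectors of a family must commute. They also showed that this commutation amounts to
consistency for all states \cite{aop}. More recently, Zampeli, Pavlou and Wallden found
contrary inferences for a quasiclassical particle in a well \cite{ZPW}.

Each of these restrictions is sufficient to remove contrary inferences. Here we
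determine which restriction is necessary. We allow any number of times, any state, and
any rule for the probabilities, and we assume no consistency condition. We ask only
that ordinary contexts be admitted and that independent systems can be described
together. Under these assumptions there is a unique largest theory without contrary
inferences, formed by the families whose projectors commute on the state. This kind of
commutativity is known from the theory of joint distributions \cite{Gud,Oza}. The use
of composition as a test is due to Di\'{o}si \cite{Dio}, and it has been used to prove
the maximality of the strongly positive decoherence functionals \cite{BN,DW}. Those
tests are passed by all the consistent families considered below, so they leave
contrary inferences untouched.

In section II we compute how probable a proposition of an ordinary context can be when
it is contrary to a given history, in the presence of an independent die. In section
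III we apply this to consistent histories. We find that the criteria of Kent and
Wallden are not preserved by composition, and we characterize the families for which
preclusivity, and the first of Kent's two conditions, are preserved. In section IV we
prove the main result. Section V contains the conclusions.

\section{Contrary histories in an ordinary quantum context.}

We fix times $t_{1}<\dots<t_{n}$, with $n\geq2$, and use the Heisenberg representation
throughout. The Hilbert space $\mathcal{H}$ is separable and $\rho$ is any state
operator. A \textit{history} is a sequence of projectors $h=(\Pi_{1},\dots,\Pi_{n})$,
one for each time. A \textit{family} $\mathcal{F}$ is given by a finite projective
decomposition of the identity at each time. Its \textit{atomic histories} are obtained
by choosing one projector from each decomposition, and its \textit{propositions} are
the sets of atomic histories. A history whose projectors are sums of those of
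$\mathcal{F}$ is said to belong to $\mathcal{F}$, and is identified with the
corresponding set of atomic histories.

As in reference \cite{LL}, two properties are contrary if their projectors are
orthogonal. Two histories $h$ and $h'$ are \textit{contrary} if they ascribe contrary
properties at some time, i.e. if $\Pi_{j}\Pi'_{j}=0$ for some $j$. Two propositions,
possibly of different families, are contrary if each history of the first is contrary
to each history of the second. This is the orthogonality of the projectors that
represent them on $\mathcal{H}^{\otimes n}$ \cite{Ish}.

Let $M_{h}$ be the projector on $\Pi_{1}\mathcal{H}\cap\dots\cap\Pi_{n}\mathcal{H}$.
Since $M_{h}M_{h'}=M_{h}\Pi_{j}\Pi'_{j}M_{h'}$ for every $j$, we have
\begin{equation}
M_{h}M_{h'}=0\qquad\text{if }h\text{ and }h'\text{ are contrary}. \label{orth}
\end{equation}
In particular, the sum $M_{\mathcal{F}}=\sum_{h}M_{h}$ over the atomic histories of a
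family is a projector.

An ordinary context is generated by a single projective decomposition $\{Q^{a}\}$.
Using it at all the $n$ times, which is the time translation of its properties
\cite{LV}, we obtain what we call an \textit{ordinary family}. The Born rule gives
probability $\Tr(\rho Q^{a})$ to the constant history $(Q^{a},\dots,Q^{a})$, and zero
to the histories that are not constant.

For two independent systems which do not interact, the \textit{composition} of two
families is obtained by taking the tensor product of the states, the tensor product of
the decompositions at each time, and the product of the probabilities.

A \textit{die} is a finite dimensional system in a pure state $\xi$, with an ordinary
family $\{E^{0},E^{1},\dots,E^{N}\}$ such that $E^{0}\xi=0$ and
$\|E^{m}\xi\|^{2}=1/N$ for $m=1,\dots,N$. Given a history $h$ of the system, we define
\begin{equation}
h^{m}=(\Pi_{1}\otimes E^{m},\dots,\Pi_{n}\otimes E^{m}),\qquad
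\mathbf{p}_{h}=\{h^{1},\dots,h^{N}\}. \label{ph}
\end{equation}
The proposition $\mathbf{p}_{h}$ says that the system follows $h$ while the die keeps
showing one of its $N$ faces. Its second clause is certain, so $\mathbf{p}_{h}$ has
whatever probability $h$ has.

We look for the most probable proposition $\mathbf{q}$ which is contrary to
$\mathbf{p}_{h}$ and belongs to an ordinary family of the composite system. By equation
(\ref{orth}), the projector of each constant history of $\mathbf{q}$ is orthogonal to
$M_{h}\otimes\sum_{m=1}^{N}E^{m}$. Therefore
\begin{equation}
\Pr(\mathbf{q})\leq1-\Tr(\rho M_{h}). \label{upper}
\end{equation}
We now show that this bound cannot be improved. We will construct a context in which
all the outcomes but one exclude every $h^{m}$. Measurements designed to exclude
alternatives have been used for other purposes in references \cite{CFS,PBR}.

The positive operator $S=\sum_{j}(I-\Pi_{j})$ has kernel $M_{h}\mathcal{H}$. For
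$\gamma>0$, let $T$ be its spectral projector on $[\gamma,\infty)$. When
$\gamma\rightarrow0$, $T$ converges strongly to $I-M_{h}$, and in finite dimension
$T=I-M_{h}$ for small enough $\gamma$. Let $G$ be equal to $S^{-1}$ on $T\mathcal{H}$
and to zero on the orthogonal complement. The operators $A_{j}=(I-\Pi_{j})G$ satisfy
\begin{equation}
A_{j}^{\dagger}\Pi_{j}=0,\qquad\sum_{j}A_{j}=T,\qquad
\sum_{j}A_{j}^{\dagger}A_{j}=GSG=G\leq\gamma^{-1}I. \label{A}
\end{equation}
Hence $\|A_{j}\|^{2}\leq1/\gamma$, and $W\equiv n\sum_{j}A_{j}A_{j}^{\dagger}$ has norm
at most $n^{2}/\gamma$.

We choose a multiple $N$ of $n$ with $N\geq1+n^{2}/\gamma$. Let $\Omega$ be the set of
the maps $s:\{1,\dots,N\}\rightarrow\{1,\dots,n\}$ that take each value exactly $N/n$
times. The number $s(m)$ will label the time at which the outcome $s$ excludes $h^{m}$.
We define $X_{s}:\mathcal{H}\rightarrow\mathcal{H}\otimes\mathbb{C}^{N}$ and the
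positive operators $D_{s}$ by
\begin{equation}
X_{s}\varphi=\frac{n}{\sqrt{N}}\sum_{m=1}^{N}A_{s(m)}\varphi\otimes|m\rangle,\qquad
D_{s}=\frac{1}{|\Omega|}X_{s}X_{s}^{\dagger}. \label{X}
\end{equation}

The fraction of the maps with $s(m)=j$ is $1/n$. For $m\neq m'$, the fraction with
$s(m)=i$ and $s(m')=j$ is $(N-n\delta_{ij})/[n^{2}(N-1)]$. Using equations (\ref{A}),
the blocks of $\sum_{s}D_{s}$ are
\[
\langle m|\sum_{s}D_{s}|m\rangle=\frac{W}{N},\qquad
\langle m|\sum_{s}D_{s}|m'\rangle=\frac{NT-W}{N(N-1)}\quad(m\neq m').
\]
With $|\chi\rangle=N^{-1/2}\sum_{m}|m\rangle$, this is the same as
\begin{equation}
\sum_{s}D_{s}=T\otimes|\chi\rangle\langle\chi|
+\frac{W-T}{N-1}\otimes\big(I-|\chi\rangle\langle\chi|\big). \label{sum}
\end{equation}
The two terms act on orthogonal subspaces, and $W-T\leq(N-1)I$ by the choice of $N$.
Therefore $D_{\ast}\equiv I-\sum_{s}D_{s}$ is also positive.

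We turn these operators into projectors by Naimark's dilation. Let $\mathcal{L}$ have an
orthonormal basis formed by $|0\rangle$ and the vectors $|a\rangle$, with
$a\in\Omega\cup\{\ast\}$. For $x\in\mathcal{H}\otimes\mathbb{C}^{N}$ we put
\[
Jx=x\otimes|0\rangle,\qquad Vx=\sum_{a}D_{a}^{1/2}x\otimes|a\rangle.
\]
These are isometries with orthogonal ranges, so
$Y=I-JJ^{\dagger}-VV^{\dagger}+VJ^{\dagger}+JV^{\dagger}$ is a self-adjoint unitary
operator with $YJ=V$. The operators
\[
Q^{s}=Y(I\otimes|s\rangle\langle s|)Y\quad(s\in\Omega),\qquad
Q^{\ast}=I-\sum_{s}Q^{s}
\]
form a projective decomposition, and $J^{\dagger}Q^{s}J=D_{s}$. For the die we take the
space $\mathbb{C}^{N}\otimes\mathcal{L}$, with
\[
\xi=|\chi\rangle\otimes|0\rangle,\qquad
E^{m}=|m\rangle\langle m|\otimes|0\rangle\langle0|,\qquad
E^{0}=I-\sum_{m=1}^{N}E^{m}.
\]

We have $\|Q^{s}Jx\|^{2}=\|X_{s}^{\dagger}x\|^{2}/|\Omega|$, which vanishes for
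$x=\Pi_{s(m)}\varphi\otimes|m\rangle$ by the first of equations (\ref{A}). Thus
\begin{equation}
Q^{s}\,(\Pi_{s(m)}\otimes E^{m})=0,\qquad s\in\Omega,\quad m=1,\dots,N. \label{excl}
\end{equation}
Moreover, equation (\ref{sum}) gives
$\|(I-Q^{\ast})(\varphi\otimes\xi)\|=\|T\varphi\|$ for all $\varphi$. The projector
$I-Q^{\ast}$ must then leave $T\varphi\otimes\xi$ unchanged and annihilate
$(I-T)\varphi\otimes\xi$, so that
\begin{equation}
Q^{\ast}(\varphi\otimes\xi)=(I-T)\varphi\otimes\xi. \label{rest}
\end{equation}

Let $\mathbf{q}_{h}$ be the set of the constant histories $(Q^{s},\dots,Q^{s})$, with
$s\in\Omega$. It is contrary to $\mathbf{p}_{h}$ by equation (\ref{excl}), and equation
(\ref{rest}) gives
\begin{equation}
\Pr(\mathbf{q}_{h})=\Tr(\rho T)\longrightarrow1-\Tr(\rho M_{h})\qquad
(\gamma\rightarrow0). \label{die}
\end{equation}

We have proved that \textit{for every history $h$ and every state $\rho$, the supremum
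of the probabilities of the propositions contrary to $\mathbf{p}_{h}$, taken over all
dice and all ordinary families of the composite system, is $1-\Tr(\rho M_{h})$. If
$\mathcal{H}$ is finite dimensional, the supremum is attained.}

\section{Contrary histories in the theory of consistent histories.}

In this section the Hilbert spaces are finite dimensional, and we take $T=I-M_{h}$. With
$C_{h}=\Pi_{n}\cdots\Pi_{1}$, a family is \textit{consistent} if
$\Tr(C_{h}\rho C_{h'}^{\dagger})=0$ for any two different atomic histories
\cite{Gell}. The probability of each history that belongs to it is then the weight
$\Pr(h)=\Tr(C_{h}\rho C_{h}^{\dagger})$. Families of commuting projectors are
consistent, and so are the compositions of consistent families.

We write $h\leq h'$ if $\Pi_{j}\leq\Pi'_{j}$ for all $j$. In this case
$M_{h}C_{h'}=M_{h}$, and so
$C_{h'}^{\dagger}C_{h'}\geq C_{h'}^{\dagger}M_{h}C_{h'}=M_{h}$. This gives
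\begin{equation}
\Tr(C_{h'}\rho C_{h'}^{\dagger})\geq\Tr(\rho M_{h})\qquad\text{if }h\leq h',
\label{lower}
\end{equation}
which extends an argument of Kent (see \cite{Kent2}, lemma 1).

We first consider retrodictions. Let $h=(\Pi_{p},\Pi_{r})$, for a property $p$ at time
$t_{1}$ and a property $r$ at time $t_{2}$ with $\Tr(\rho\Pi_{r})>0$. We add a die and
fix any face $m$. The properties $p^{m}$ and $r^{m}$ are represented by
$\Pi_{p}\otimes E^{m}$ and $\Pi_{r}\otimes E^{m}$. If $\Pr(p,t_{1}|r,t_{2})=1$ in a
consistent family, then also $\Pr(p^{m},t_{1}|r^{m},t_{2})=1$.

Let $q$ be contrary to $p^{m}$, and suppose that $q$ at $t_{1}$ and $r^{m}$ at $t_{2}$,
with their complements, form a consistent family. Applying equation (\ref{lower}) to
$h^{m}\leq(I-\Pi_{q},\Pi_{r}\otimes E^{m})$ we obtain
\begin{equation}
\Pr(q,t_{1}|r^{m},t_{2})\leq1-\frac{\Tr(\rho M_{h})}{\Tr(\rho\Pi_{r})}. \label{retro}
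\end{equation}

To reach equality we use the die of section II and the projectors
\[
R_{j}=\sum_{s:\,s(m)=j}Q^{s}.
\]
By equation (\ref{excl}), $R_{j}$ is orthogonal to $\Pi_{j}\otimes E^{m}$. We take
$\Pi_{q}=R_{1}$, so that $I-\Pi_{q}=R_{2}+Q^{\ast}$. From equation (\ref{rest}),
\begin{align*}
(\Pi_{r}\otimes E^{m})(I-\Pi_{q})(\varphi\otimes\xi)&=M_{h}\varphi\otimes E^{m}\xi,\\
(\Pi_{r}\otimes E^{m})\,\Pi_{q}\,(\varphi\otimes\xi)
&=(\Pi_{r}-M_{h})\varphi\otimes E^{m}\xi.
\end{align*}
These vectors are orthogonal for every $\varphi$, so the two histories ending in
$r^{m}$ do not interfere, whatever $\rho$ is. The interference term of the two histories
ending in the complement of $r^{m}$ is the opposite of this one, because
$\Pi_{q}(I-\Pi_{q})=0$. Histories with orthogonal final projectors never interfere. The
family is therefore consistent, and the second vector gives equality in equation
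(\ref{retro}). In particular, \textit{a certain retrodiction of $p$ from $r$ is opposed
by a certain contrary retrodiction, once a suitable die is included, if and only if
$\Tr(\rho M_{h})=0$.}

We turn to the selection criteria. A history is called consistent if it belongs to some
consistent family. According to Kent \cite{Kent2}, a consistent family is
\textit{ordered} if each of its atomic histories $h$ satisfies two conditions:
$\Pr(h')\geq\Pr(h)$ for all consistent $h'\geq h$, and $\Pr(h')\leq\Pr(h)$ for all
consistent $h'\leq h$. We say that it is \textit{upward ordered} if the first condition
holds. A consistent family is \textit{preclusive} if none of its atomic histories of
positive probability lies below a history of zero weight. Wallden \cite{Wal} stated this
condition for the subsets of a fixed space of paths. We apply it, as Kent does with his
own, to histories of arbitrary projectors.

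Let $h$ be an atomic history of a consistent family with any number of times, and keep
the die, the face $m$ and the projectors $R_{j}$ as above. By equation (\ref{excl}), the
projector $Z=M_{h}\otimes(I-E^{0}-E^{m})$ is orthogonal to all the $Q^{s}$. It is also
orthogonal to $\Pi_{1}\otimes E^{m}$. Hence
\[
h'=(I-R_{1}-Z,\;I-R_{2},\;\dots,\;I-R_{n})
\]
satisfies $h^{m}\leq h'$. Its projectors commute, so it is consistent, and their product
is $Q^{\ast}-Z$. From equation (\ref{rest}) we get
$(Q^{\ast}-Z)(\varphi\otimes\xi)=M_{h}\varphi\otimes E^{m}\xi$. Therefore
\begin{equation}
h^{m}\leq h',\qquad\Pr(h^{m})=\frac{\Pr(h)}{N},\qquad
\Pr(h')=\frac{\Tr(\rho M_{h})}{N}. \label{order}
\end{equation}
The composition with the die is thus not upward ordered if $\Pr(h)>\Tr(\rho M_{h})$, and
it is not preclusive if $\Pr(h)>0=\Tr(\rho M_{h})$.

Conversely, compose the family with any ordinary family. An atomic history of positive
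probability has the form $h\otimes g$, with $g$ constant. By equation (\ref{lower}),
every history above it has weight at least $\Tr(\rho M_{h})\Pr(g)$. Equation
(\ref{lower}) also shows that $\Pr(h)\geq\Tr(\rho M_{h})$ in all cases.

It follows that \textit{the compositions of a consistent family with all the ordinary
families are upward ordered if and only if}
\begin{equation}
\Pr(h)=\Tr(\rho M_{h})\qquad\text{for every atomic history }h, \label{K}
\end{equation}
\textit{and they are all preclusive if and only if}
\begin{equation}
\Tr(\rho M_{h})>0\qquad\text{for every atomic history }h\text{ with }\Pr(h)>0.
\label{W}
\end{equation}

As an example, take a spin one half in the state $|{\uparrow}\rangle$, with the basis
$\{|{\uparrow}\rangle,|{\downarrow}\rangle\}$ at $t_{1}$ and the basis
$|\pm\rangle=(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt{2}$ at $t_{2}$. This
family is consistent. It is ordered and preclusive, because in two dimensions a
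projector of rank one can only be enlarged to $I$ or reduced to $0$. Ordinary families
are also ordered (see \cite{Kent2}, lemma 2), and they are preclusive by equation
(\ref{lower}). But all the atomic histories of the spin have $M_{h}=0$, so condition
(\ref{W}) fails. Thus \textit{neither criterion is preserved by composition}.

In this example it is enough to add a two level system in the state
$(|e\rangle+2|f\rangle)/\sqrt{5}$, with the ordinary family of the basis
$\{|e\rangle,|f\rangle\}$. Let $\Psi$ be the product state, and let $p$, $q$ and $r$
correspond to the vectors $|{\uparrow}e\rangle$,
$(|{\downarrow}e\rangle+|{\uparrow}f\rangle)/\sqrt{2}$ and $|{+}e\rangle$. Then $p$ and
$q$ are contrary, $\Pr(r)=1/10$, and $\Pi_{r}$ annihilates both
\[
(I-\Pi_{p})\Psi=\frac{2|{\uparrow}f\rangle}{\sqrt{5}}\qquad\text{and}\qquad
(I-\Pi_{q})\Psi=\frac{|{\uparrow}e\rangle-|{\downarrow}e\rangle
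+|{\uparrow}f\rangle}{\sqrt{5}}.
\]
Hence $p$ and $q$ are both retrodicted from $r$ with probability one.

\section{Contrary histories in the formalism of generalized contexts.}

We return to Hilbert spaces of finite or infinite dimension. A family is a
\textit{generalized context} if all its projectors commute \cite{LV,LVL}. In that case
$M_{h}=\Pi_{1}\cdots\Pi_{n}$ and $M_{\mathcal{F}}=I$, and the formalism postulates the
probabilities $\Tr(\rho M_{h})$.

More generally, we call $\mathcal{F}$ a \textit{generalized context relative to $\rho$}
if $\Tr(\rho M_{\mathcal{F}})=1$, and we give its atomic histories the Born
probabilities
\begin{equation}
\Pr(h)=\Tr(\rho M_{h}). \label{born}
\end{equation}
The condition says that $M_{\mathcal{F}}\rho=\rho$, i.e. that the state is supported on
the span of the common eigenvectors of the projectors of the family. This is the
commutativity in a state of references \cite{Gud,Oza}. Since
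$C_{h}M_{\mathcal{F}}=M_{h}$, these families are consistent, and they are exactly the
consistent families that satisfy equation (\ref{K}).

The class is strictly wider than that of generalized contexts, because the projectors
need not commute outside $M_{\mathcal{F}}\mathcal{H}$. For instance, suppose that a
measurement takes each state $|i\rangle|\mathrm{ready}\rangle$ to a state with pointer
value $i$, and that the apparatus is initially ready. The measured property before the
interaction and the pointer value after it then form a relative generalized context,
however the interaction acts on the other states of the apparatus.

We first show that these families have no contrary inferences. Let
$\mathbf{p}_{1},\dots,\mathbf{p}_{l}$ be pairwise contrary propositions, each in its own
generalized context relative to $\rho$. Let the data be a history $d$ that belongs to
all these families and has positive probability. In each family $\mathcal{F}$, an atomic
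history is either part of $d$ or contrary to $d$. Hence
$M_{d}M_{\mathcal{F}}=\sum_{h\in d}M_{h}$, and all the families give the same value
$\Pr(d)=\Tr(\rho M_{d})$. By equation (\ref{orth}), the $l$ projectors
$\sum_{h\in\mathbf{p}_{i}\cap d}M_{h}$ are mutually orthogonal, and all of them are
below $M_{d}$. Therefore
\begin{equation}
\sum_{i=1}^{l}\Pr(\mathbf{p}_{i}|d)\leq1. \label{none}
\end{equation}
The choice $d=(I,\dots,I)$ gives the same bound for unconditional probabilities. The
result of Losada and Laura \cite{LL} follows from the case of two times, two properties
and projectors that commute on the whole space.

For the converse we must allow the possible alternatives to the formalism. A
\textit{description} consists of a Hilbert space, a state, a family, and an arbitrary
probability distribution on the atomic histories. A \textit{theory} is any class of
descriptions with the following two properties:
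\begin{enumerate}
\item[(a)] It contains every ordinary family, in every state, with its Born
probabilities.
\item[(b)] It contains the composition of any two of its descriptions.
\end{enumerate}
The consistent families form a theory, and so do the generalized contexts. The relative
generalized contexts also form a theory. Indeed, $M_{h\otimes g}\geq M_{h}\otimes M_{g}$,
and in a product state the expectation values of the right hand sides add up to one,
while those of the left hand sides add up to at most one. They are therefore equal term
by term, which gives (b).

For a given theory we define
\[
\kappa=\sup\,[\Pr(\mathbf{p})+\Pr(\mathbf{q})],
\]
where $\mathbf{p}$ and $\mathbf{q}$ are contrary propositions from two of its
descriptions with the same Hilbert space and the same state. Complementary propositions
of an ordinary family show that $\kappa\geq1$. If every description of the theory is a
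relative generalized context with the probabilities (\ref{born}), equation (\ref{none})
gives $\kappa=1$.

Suppose instead that the theory contains one description which is not of this form. Then
some atomic history $h$ of that description satisfies
\begin{equation}
\Pr(h)>\Tr(\rho M_{h}). \label{excess}
\end{equation}
Otherwise, summing over $h$ would give $1\leq\Tr(\rho M_{\mathcal{F}})\leq1$, and
equation (\ref{born}) would hold for all $h$.

We apply to $h$ the construction of section II. By (a) and (b), the theory contains the
composition of the description with the die, where $\mathbf{p}_{h}$ has probability
$\alpha=\Pr(h)$. By (a), it contains the ordinary family $\{Q^{s},Q^{\ast}\}$ in the
same state $\rho\otimes|\xi\rangle\langle\xi|$, where $\mathbf{q}_{h}$ has probability
$\beta=\Tr(\rho T)$. These two propositions are contrary. By equations (\ref{die}) and
(\ref{excess}), for small enough $\gamma$ we have
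\[
\alpha+\beta=1+2\delta,\qquad\delta>0.
\]

We now amplify this excess with independent copies, a device also used with the
exclusivity principle \cite{Cab}. By (b), the theory contains the composition of $k$
copies of the first description, and the composition of $k$ copies of the second. They
have the same state, and their atomic histories have $k$ components. Let
$\mathbf{p}^{(k)}$ be the set of those of the first with more than $(\alpha-\delta)k$
components in $\mathbf{p}_{h}$. Let $\mathbf{q}^{(k)}$ be the set of those of the second
with more than $(\beta-\delta)k$ components in $\mathbf{q}_{h}$.

Take one history from each set. Since $(\alpha-\delta)k+(\beta-\delta)k=k$, there is a
copy for which the component of the first is in $\mathbf{p}_{h}$ and the component of
the second is in $\mathbf{q}_{h}$. The projectors of these two components are orthogonal
at some time, and at that time the tensor products over all the copies are orthogonal
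too. Thus $\mathbf{p}^{(k)}$ and $\mathbf{q}^{(k)}$ are contrary. The two counts are
binomial variables, with means $\alpha k$ and $\beta k$ and variances at most $k/4$, so
Chebyshev's inequality gives
\begin{equation}
\Pr(\mathbf{p}^{(k)})\geq1-\frac{1}{4k\delta^{2}},\qquad
\Pr(\mathbf{q}^{(k)})\geq1-\frac{1}{4k\delta^{2}}. \label{both}
\end{equation}
As $k$ is arbitrary, $\kappa=2$.

This proves the main result. \textit{For every theory, either $\kappa=1$ or $\kappa=2$.
The first case occurs if and only if every description of the theory is a generalized
context relative to its state, with the probabilities (\ref{born}). These descriptions
themselves form a theory, which satisfies equation (\ref{none}) and contains every theory
with $\kappa<2$.} As the die is finite dimensional, the same statement holds if all the
Hilbert spaces are required to be finite dimensional.

Neither of the two assumptions can be dropped. Without (a), we could give every family
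the probabilities $\prod_{j}\Tr(\rho\Pi_{j})$. This rule respects composition, and it
has $\kappa=1$ because it is the Born rule for $\rho^{\otimes n}$ on
$\mathcal{H}^{\otimes n}$. Without (b), we could add to the ordinary families just the
spin family of section III. Its possible histories are $({\uparrow},+)$ and
$({\uparrow},-)$. The only constant histories of positive probability contrary to them
are, respectively, $(-,-)$ and $(+,+)$. All four have probability $1/2$, so again
$\kappa=1$.

Nor can the probabilities in equation (\ref{both}) be made exactly one in general. In
finite dimension, the consistent families that satisfy condition (\ref{W}) form a theory.
Let $\mathbf{p}$ and $\mathbf{q}$ be contrary in this theory, and let
$h=(\Pi_{1},\dots,\Pi_{n})\in\mathbf{p}$ have positive probability. In the family of
$\mathbf{q}$, define $h'$ by summing at each time $t_{j}$ the projectors that are not
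orthogonal to $\Pi_{j}$. Then $h\leq h'$ and $h'\cap\mathbf{q}=\emptyset$, so equation
(\ref{lower}) gives $\Pr(\mathbf{q})\leq1-\Tr(\rho M_{h})<1$. Nevertheless this theory has
$\kappa=2$. It contains the family on $\mathbb{C}^{2}\oplus\mathbb{C}^{2}$ given by
\[
\rho=\tfrac{1}{2}|{\uparrow}\rangle\langle{\uparrow}|\oplus\tfrac{1}{4}I,\qquad
\Pi_{1}=|{\uparrow}\rangle\langle{\uparrow}|\oplus I,\qquad
\Pi_{2}=|+\rangle\langle+|\oplus|e\rangle\langle e|
\]
and the complements of these projectors. Its two possible histories have $\Pr(h)=1/2$
and $\Tr(\rho M_{h})=1/4$. Preclusivity therefore removes the certain contrary
inferences, but leaves others that are as nearly certain as we wish.

Finally, consider a free nonrelativistic particle, and let $h$ say that it is in a
bounded region at $t_{1}$ and in a bounded region at $t_{2}$. Up to phase factors and a
change of scale, the wave function at $t_{2}$ is the Fourier transform of the wave
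function at $t_{1}$. The transform of a function of bounded support is entire, so it
cannot have bounded support unless it vanishes. Hence $M_{h}=0$. By equation
(\ref{excess}), any theory that gives $h$ a positive probability has $\kappa=2$. If $h$
follows a macroscopic wave packet and is given a probability close to one, no copies are
needed. By equation (\ref{die}), a single die already provides a contrary proposition
with probability as close to one as we wish. In contrast with the example of reference
\cite{ZPW}, this requires only two times, and the rival proposition belongs to an
ordinary context.

\section{Conclusions.}

The commutation of the Heisenberg projectors and the extended Born rule are postulates
of the formalism of generalized contexts, and they were known to exclude contrary
retrodictions \cite{LL}. We have shown that commutation on the state is enough for this,
with any number of times, families and propositions. We have also shown that commutation
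on the state and the Born rule are both necessary, in any theory that contains the
ordinary contexts and is closed under composition. A single description of another kind
leads to contrary propositions which are both almost certain.

The proof rests on the fact that, in the presence of an independent die, ordinary
contexts leave to a history only the probability of the intersection of its subspaces.
In finite dimension, the same fact gives the optimal probability of a contrary
retrodiction. It also shows that upward ordered consistency \cite{Kent2} reduces to
commutation on the state when it is required to survive composition, while preclusive
consistency \cite{Wal} reduces to the strictly weaker condition (\ref{W}).

These results do not show a contradiction within the theory of consistent histories,
whose rules forbid the comparison of different families. They determine what must be
given up if the comparison is allowed, and this includes the coarse grained trajectories
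of a free particle. The rival contexts that we constructed involve joint properties of
the system and the die, which need not be quasiclassical. Kent's question of whether
quasiclassical histories are ordered among themselves \cite{Kent2} is therefore not
decided here.

\end{document}
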